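\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,tikz-cd,enumitem,hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\arabic*),itemsep=0ex}

\newcommand{\II}{\mathbb{I}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ob}{\mathrm{Ob}}
\newcommand{\mor}{\mathrm{Mor}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\lfib}{\mathrm{LFib}}
\newcommand{\cond}{\mathrm{Cond}}
\newcommand{\cat}{\mathsf{Cat}}
\newcommand{\Ret}{\mathrm{Ret}}
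\newcommand{\Idem}{\mathrm{Idem}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\co}{\colon}
\newcommand{\da}{\downarrow}
\DeclarePairedDelimiter\verts\lvert\rvert

\title{Synthetic straightening of Conduch\'e fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct universal Conduch\'e fibrations of $(\infty,1)$-categories, and straighten against them, without reference to a model.
This extends the theorems of Sattler and W\"arn on cocartesian fibrations, under the same assumptions.
The main step is that Conduch\'e fibrations descend along all pushouts of flagged categories.
We then determine every class of functors that satisfies descent, which shows that the Conduch\'e condition cannot be relaxed.
We also deduce that Conduch\'e fibrations are exponentiable.
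\end{abstract}

\maketitle

\section{Introduction}

A functor $q \co E \to C$ is a family of categories indexed by the objects of $C$, together with a record of how its members are related along morphisms.
Over a single morphism this record is a \emph{correspondence}, that is, a category over the interval $\II$, which one may think of as a profunctor between the two fibres.
Over a composable pair there is a comparison from the composite of two profunctors to a third, and $q$ is a \emph{Conduch\'e fibration} when all these comparisons are invertible.
Cocartesian and cartesian fibrations are the cases in which the profunctors come from functors, pointing forwards or backwards.

To \emph{straighten} a family is to obtain it from a universal one by base change along an essentially unique functor.
For cocartesian fibrations of $(\infty,1)$-categories this is due to Lurie~\cite{lurie09}; see \cite{cisinski22,martini22,gratzer26} for other proofs and settings.
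For Conduch\'e fibrations it is due to Ayala and Francis~\cite{ayala20}.
Their universal family lives over a \emph{flagged} category, because inequivalent categories can be related by an invertible profunctor.
Blom~\cite{blom24} and Heine~\cite{heine24} went on to straighten arbitrary functors, by passing to lax functors into a double category.
These three works take place inside the established theory of $(\infty,1)$-categories, with its simplicial foundations.

Sattler and W\"arn~\cite{SW} recently showed that for cocartesian fibrations no model is needed.
From a list of formal properties of categories, chiefly descent for left fibrations, they construct directed univalent cocartesian fibrations and prove straightening against them \cite[Theorems~7.7 and~8.1]{SW}.
They ask whether their methods extend to Conduch\'e fibrations, and they identify an obstacle: descent along localisations, on which their proof rests, fails for Conduch\'e fibrations \cite[Remark~5.6]{SW}.

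Here we extend both of their theorems to all Conduch\'e fibrations, from the same assumptions.
We also show that the obstacle they found is the only one, and that no functors beyond the Conduch\'e fibrations belong to a class satisfying descent.

\subsection{Overview}

Throughout, \emph{category} means $(\infty,1)$-category.
A \emph{flagged category} $\bC$ is a category $C$ with a surjective functor from a space $\ob(\bC)$, and every category is flagged by its own space of objects.
In Section~\ref{sec:flag} we define Conduch\'e fibrations over flagged categories; over a category they are the usual ones.
Such a fibration $p$ over $\bB$ restricts along each morphism $\II \to \bB$ to a \emph{transition correspondence}, and we say that $p$ \emph{classifies} the correspondences obtained in this way.
We call $p$ \emph{univalent} if the map from $\map(\II,\bB)$ to the space of correspondences is a monomorphism.

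A class $K$ of correspondences is \emph{multiplicative} if it is closed under composition and contains the identity correspondences of the fibres of its members.
A \emph{$K$-fibration} is a Conduch\'e fibration whose transition correspondences lie in $K$.

\begin{mainthm}\label{thm:A}
For every small multiplicative class $K$, there is a univalent Conduch\'e fibration over a flagged category which classifies exactly the members of $K$.
Every Conduch\'e fibration is a base change of a univalent one.
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $p$ be a univalent Conduch\'e fibration over $\bB$, and let $\bC$ be a flagged category.
Then $k \mapsto k^*p$ is an equivalence from $\map(\bC,\bB)$ to the space of Conduch\'e fibrations over $\bC$ whose transition correspondences are classified by $p$.
\end{mainthm}

Functors between Conduch\'e fibrations are classified as well (Proposition~\ref{prop:functors}).

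The third result says how far such theorems can go, and when the flag is superfluous.
A class of functors is \emph{local} if it is stable under base change and satisfies descent along coproducts and pushouts of categories (Definition~\ref{def:local-class}).
A multiplicative class $K$ is \emph{complete} if every member that is invertible in $K$ is an identity correspondence.

\begin{mainthm}\label{thm:C}
The local classes of functors are exactly the classes of $K$-fibrations for complete multiplicative classes $K$.
For a small multiplicative class $K$, the base in Theorem~\ref{thm:A} can be taken to be a category if and only if $K$ is complete.
\end{mainthm}

The theorems of Sattler and W\"arn are the case where $K$ consists of cocartesian correspondences (Example~\ref{ex:cocart}).
Other complete classes give categories of profunctors and of spans (Example~\ref{ex:prof}).
The method also produces dependent products.

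\begin{mainthm}\label{thm:D}
A functor is a Conduch\'e fibration if and only if base change along it preserves pushouts, if and only if base change along it has a right adjoint.
\end{mainthm}

In particular cocartesian fibrations are exponentiable.
This is the additional assumption under which straightening is obtained in~\cite{cisinski25}; see the comment following \cite[Theorem~8.1]{SW}.

All four theorems come from a gluing theorem (Theorem~\ref{thm:glue}).
It concerns \emph{weakly cartesian} squares, which are cartesian except that fibres need only agree up to retracts.
It says that the pushout of a span of such squares between Conduch\'e fibrations is a Conduch\'e fibration, with weakly cartesian coprojections.
Thus gluing can only enlarge the fibres by retracts, and a flag is what is needed to remember the original fibres.
The essential input from \cite{SW} is their analysis of mapping spaces of localisations, quoted as Lemma~\ref{lem:SW}.

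With descent along \emph{all} pushouts in hand, the directed join construction of \cite{SW} can be replaced by a short representability argument (Lemma~\ref{lem:rep}).
It is a variant of Brown representability (cf.\ \cite[\S1.4.1]{lurieHA}), and it converges by an interleaving of two sequences, in the spirit of \cite{rijke17,uemura25,SW}.

When read in quasicategories, Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:D} recover results of \cite{ayala20}, from which we take the idea of using flags~\cite{flagged}.
What is new about them is that they hold in the synthetic theory.
Exponentiability in simplicial type theory, where dependent products exist as types from the outset, is characterised in \cite{bardomiano24}.
We have not found Theorem~\ref{thm:C} stated in any setting.
It is an analogue for categories of the correspondence between local classes and univalent families of Gepner and Kock~\cite{gepner17}.

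\section{Preliminaries}

\subsection{The setting}

We adopt the assumptions of \cite[\S2]{SW}.
We write $\ob(C)$ for the space of objects of $C$, and $\map(C,D)$ for the space of functors.
The assumptions and consequences that enter our proofs directly are the following, together with their duals.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1}
There are finite limits, pushouts, sequential colimits, functor categories, and full and wide subcategories.
A functor is invertible if and only if it is fully faithful and surjective (up to isomorphism), if and only if $\map(\II,-)$ inverts it.
\item\label{A2}
Spaces are the same as groupoids, and a category over a space $S$ is the same as an $S$-indexed family of categories, of which it is the coproduct.
The inclusion of spaces into categories has a left adjoint $\verts{-}$, which preserves pullbacks over groupoids.
\item\label{A3}
Every functor factors as a left cofinal functor followed by a left fibration.
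This gives a left adjoint $u_!$ to base change $u^* \co \lfib(B) \to \lfib(A)$ along $u \co A \to B$.
The fibre of $u_!L$ over $b$ is $\verts{L \da b}$.
The Yoneda lemma holds, and $u_!(a \da A) \simeq ua \da B$.
\item\label{A4}
$\lfib(-)$ sends pushouts to pullbacks.
\item\label{A5}
Sequential colimits commute with $\ob$, with $\map(\II,-)$, and with pullbacks of spaces.
\end{enumerate}
As in \cite{SW}, categories form a \emph{wild} category: only finitely many levels of coherence are ever used, and we suppress the witnesses for them.
The same convention applies to presheaves on categories.

Mapping spaces, flags, and the spaces indexing coproducts are small.
The space $\cat^\simeq$ of categories is large, but it is locally small, since its identifications are equivalences.
A \emph{class} is a subspace of a possibly large space.
The image of a small space in a locally small space is small, by Rijke's join construction~\cite{rijke17}.

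The coprojections into a pushout are jointly surjective, because the inclusion of the full subcategory that they span has a section.
For the same reason, a wide subcategory of a pushout which contains the images of both coprojections is everything.

\subsection{Cocommas}\label{sec:cocomma}

The \emph{cocomma} $N$ of $A_0 \xleftarrow{f} A \xrightarrow{g} A_1$ is freely generated by functors from $A_0$ and $A_1$ and a natural transformation $fa \to ga$.
By \cite[\S2.16]{SW}, the two functors are fully faithful, there are no morphisms from $A_1$ to $A_0$, and for $x : A_0$ the restriction of $x \da N$ to $A_1$ is $g_!f^*(x \da A_0)$.

Let $\Delta^n = \II \sqcup_1 \dots \sqcup_1 \II$ be freely generated by $n$ composable morphisms.
It is an iterated cocomma, so it has the objects and mapping spaces of the poset $0 < \dots < n$.

\subsection{Morita equivalences}

A functor is a \emph{Morita equivalence} if it is fully faithful and every object of its codomain is a retract of an object in its image.
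A full subcategory is \emph{dense} if its inclusion is a Morita equivalence.

\begin{lemma}\label{lem:morita}
A map of spans whose three components are Morita equivalences induces a fully faithful functor on pushouts.
\end{lemma}
\begin{proof}
Let $u \co A \to B$ be a Morita equivalence.
For $L : \lfib(A)$ and $a : A$ we have $\verts{L \da ua} \simeq \verts{L \da a} \simeq L_a$, so the unit of $u_! \dashv u^*$ is invertible.
The functor $u^*$ is conservative, because equivalences of left fibrations are detected on fibres and a retract of an equivalence is an equivalence.
So $u^*$ is an equivalence.

Now let $v \co P \to P'$ be the functor on pushouts.
By \ref{A4}, $v^*$ is an equivalence.
The unit of $v_! \dashv v^*$ at $x \da P$ is therefore invertible, and its fibres are the maps $P(x,y) \to P'(vx,vy)$.
\end{proof}

\subsection{Localising fibrewise}

\begin{lemma}\label{lem:fubini}
Let $Y \to Y'$ be a functor over $R$, where $Y \to R$ and $Y' \to R$ are both cocartesian fibrations or both cartesian fibrations.
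If $\verts{Y_r} \to \verts{Y'_r}$ is invertible for all $r : R$, then $\verts{Y} \to \verts{Y'}$ is invertible.
\end{lemma}
\begin{proof}
We treat the cocartesian case.
Factor $Y \to R$ as a left cofinal functor $Y \to \overline Y$ followed by a left fibration, and likewise for $Y'$.
The inclusion $Y_r \to Y \da r$ has a left adjoint, given by transport, so $\verts{Y_r} \simeq \verts{Y \da r} \simeq \overline Y_r$.
Hence $\overline Y \to \overline{Y'}$ is an equivalence.
Left cofinal functors are inverted by $\verts{-}$, since $S \to 1$ is a left fibration for every space $S$.
\end{proof}

\subsection{The Conduch\'e condition}

Fix a functor $q \co E \to C$ and write $E_c$ for its fibre over $c$.
For $x,z : E$ and $h \co qx \to qz$, write $E_h(x,z)$ for the fibre of $E(x,z) \to C(qx,qz)$ over $h$.

Consider a fully faithful functor $F \to E_c$ and morphisms $f \co qx \to c$ and $g \co c \to qz$.
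Let $x \da_f F$ be the fibre of $x \da F \to C(qx,c)$ over $f$.
It is a left fibration over $F$ with fibres $E_f(x,y)$.
Define the right fibration $F \da_g z$ dually, and let $x \da_f F \da_g z$ be the pullback of the two over $F$.
Composition gives a map
\[
  \mu_F(x,f,g,z) \co \verts{x \da_f F \da_g z} \longrightarrow E_{gf}(x,z),
\]
natural in $x$ and $z$.
By \ref{A3},
\begin{equation}\label{eq:unit}
  \mu_F(x,f,\id,z) \text{ is invertible for } z : F,
  \qquad
  \mu_F(x,\id,g,z) \text{ is invertible for } x : F.
\end{equation}

We call $q$ a \emph{Conduch\'e fibration} if all the maps $\mu_{E_c}(x,f,g,z)$ are invertible.
By \ref{A2}, this is the definition of \cite[\S2.20]{SW}, written fibrewise.
The condition is stable under base change and can be checked on base changes to $\Delta^2$.
By \eqref{eq:unit}, every functor to $1$ or $\II$ is a Conduch\'e fibration.

\begin{lemma}\label{lem:assoc}
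Let $q$ be any functor, let $F \to E_b$ and $G \to E_c$ be fully faithful, and consider morphisms $qx \xrightarrow{f} b \xrightarrow{g} c \xrightarrow{h} qz$.
Suppose that $\mu_F(x,f,g,y')$ is invertible for all $y' : G$, and that $\mu_G(y,g,h,z)$ is invertible for all $y : F$.
Then $\mu_F(x,f,hg,z)$ is invertible if and only if $\mu_G(x,gf,h,z)$ is.
\end{lemma}
\begin{proof}
Let $T$ be the iterated comma category of chains $x \to y \to y' \to z$ over $(f,g,h)$ with $y : F$ and $y' : G$.
Composition gives a commutative square
\[
\begin{tikzcd}
  T \ar[r] \ar[d] & x \da_{gf} G \da_h z \ar[d] \\
  x \da_f F \da_{hg} z \ar[r] & E_{hgf}(x,z).
\end{tikzcd}
\]
The top functor lies over $G \da_h z$, and its domain and codomain are cocartesian fibrations over that category.
On fibres it induces the maps $\mu_F(x,f,g,y')$.
The left functor lies over $x \da_f F$, its domain and codomain are cartesian fibrations, and on fibres it induces the maps $\mu_G(y,g,h,z)$.
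By Lemma~\ref{lem:fubini}, $\verts{-}$ inverts both functors.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $q$ be any functor and let $F \to E_c$ be fully faithful.
\begin{enumerate}
\item If $F \to E_c$ is a Morita equivalence, then $\mu_F(x,f,g,z)$ is invertible if and only if $\mu_{E_c}(x,f,g,z)$ is.
\item If all the maps $\mu_F(x,f,g,z)$ are invertible, then $F \to E_c$ is a Morita equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Lemma~\ref{lem:assoc} with $G = E_c$ and with the identity as middle morphism.
Its second hypothesis is \eqref{eq:unit}.
Its first hypothesis holds for $y' : F$ by \eqref{eq:unit}, and hence for retracts of such objects.
For (2), let $x : E_c$.
The functor $x \da_{\id} F \da_{\id} x \to E_c(x,x)$ is surjective, so $\id_x$ factors through an object of $F$.
\end{proof}

\begin{lemma}\label{lem:local-cocart}
Let $q$ be a Conduch\'e fibration and let $\phi \co x \to y$ lie over $f \co a \to c$.
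If $\phi^* \co E_c(y,z) \to E_f(x,z)$ is invertible for all $z : E_c$, then $\phi$ is cocartesian.
The dual statement also holds.
\end{lemma}
\begin{proof}
By assumption $y \da_{\id} E_c \to x \da_f E_c$ is an equivalence.
For $g \co c \to qz$, the equivalences $\mu_{E_c}(y,\id,g,z)$ and $\mu_{E_c}(x,f,g,z)$ therefore identify $\phi^* \co E_g(y,z) \to E_{gf}(x,z)$ with an equivalence.
\end{proof}

\subsection{Mapping spaces of localisations}

A \emph{correspondence} is a functor to $\II$.
It is an \emph{identity correspondence}, or \emph{trivial}, if it is equivalent to a projection $A \times \II \to \II$.
A Conduch\'e fibration $q \co E \to C$ \emph{inverts} a collection $W$ of morphisms of $C$ if its base change along every $w \co \II \to C$ in $W$ is trivial.
In that case the morphisms $(x,0) \to (x,1)$ over $w$ are both cocartesian and cartesian, by Lemma~\ref{lem:local-cocart}.
So $w$ has all cocartesian and all cartesian lifts, and the two kinds coincide.
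This is the hypothesis of \cite[Lemma~5.2]{SW}.

\begin{lemma}[Sattler--W\"arn]\label{lem:SW}
Let $q \co E \to C$ be a Conduch\'e fibration that inverts $W$, and let $V$ be the collection of cocartesian lifts of morphisms in $W$.
Write $i \co C \to C' = C[W^{-1}]$ and $j \co E \to E' = E[V^{-1}]$, and let $q' \co E' \to C'$ be the induced functor.
\begin{enumerate}
\item The maps $E_h(x,z) \to E'_{ih}(jx,jz)$ are invertible. In particular $E_c \to E'_{ic}$ is fully faithful.
\item For $x,z : E$ and morphisms $f \co qx \to c$ in $C$ and $g \co ic \to iqz$ in $C'$, the map $\mu_{E_c}(jx,if,g,jz)$ for $q'$ is invertible.
\item The functors $i$ and $j$ are surjective. Every morphism $ia \to ic$ is a composite of morphisms of the form $if$, and of the form $(iw)^{-1}$ with $w$ in $W$.
\end{enumerate}
\end{lemma}

Parts (1) and (2) are the two cartesian squares provided by \cite[Lemma~5.2]{SW}, written fibrewise.
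Part (3) is from the beginning of \cite[\S5.2]{SW}.

\section{Weakly cartesian squares}

A \emph{square} $q \to p$ from $q \co D \to C$ to $p \co E \to B$ consists of functors $u \co D \to E$ and $k \co C \to B$ with $pu \simeq kq$.
It is \emph{vertical} if $k$ is the identity.

\begin{definition}
The square is \emph{fully faithful} if all the maps $D_h(x,z) \to E_{kh}(ux,uz)$ are invertible.
It is \emph{weakly cartesian} if, in addition, every $D_c \to E_{kc}$ is a Morita equivalence.
\end{definition}

The first condition says that $D \to k^*E$ is fully faithful.
Hence a square is cartesian if and only if it is fully faithful and surjective on each fibre.

\begin{lemma}\label{lem:wc}
Let $\alpha \co q \to p$ and $\beta \co p \to r$ be squares.
\begin{enumerate}
\item If $\alpha$ and $\beta$ are weakly cartesian, so is $\beta\alpha$.
\item If $\beta$ is fully faithful and $\beta\alpha$ is weakly cartesian, then $\alpha$ is weakly cartesian.
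\item If $\alpha$ is vertical, and $\alpha$ and $\beta\alpha$ are weakly cartesian, then $\beta$ is weakly cartesian.
\item Let $\alpha$ be weakly cartesian. If $p$ is a Conduch\'e fibration, so is $q$. The converse holds if $\alpha$ is vertical.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) hold because retractions compose and lift along fully faithful functors.

Write $q \co D \to C$ and $p \co E \to B$.
If $\alpha$ is vertical and weakly cartesian, every object of $E$ is a retract, within its fibre, of an object of $D$.
In (3), each map that $\beta$ induces on a space $E_h(x,z)$ is thus a retract of one with $x,z$ in $D$, and so is invertible.
The condition on fibres is inherited from $\beta\alpha$.

In (4), full faithfulness identifies the map $\mu_{D_c}(x,f,g,z)$ for $q$ with the corresponding map $\mu_{D_c}$ for $p$.
The first claim now follows from Lemma~\ref{lem:dense}(1).
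If $\alpha$ is vertical, every map $\mu_{D_c}$ for $p$ is a retract of one of these, and the converse follows from the same lemma.
\end{proof}

\begin{lemma}\label{lem:locality}
Let $q \co E \to D$ be a Conduch\'e fibration over a pushout $D = B \sqcup_A C$, and let $\alpha_B \co q_B \to q$ and $\alpha_C \co q_C \to q$ be weakly cartesian squares over the coprojections.
Let $\beta \co q \to p$ be a square to a Conduch\'e fibration.
If $\beta\alpha_B$ and $\beta\alpha_C$ are weakly cartesian, then so is $\beta$.
\end{lemma}
\begin{proof}
Factor each of $\alpha_B$ and $\alpha_C$ as a vertical square followed by a cartesian one.
By Lemma~\ref{lem:wc}(2) and (3), we may assume that $\alpha_B$ and $\alpha_C$ are cartesian.
Let $\beta$ have components $u \co E \to E'$ and $k$.
The coprojections are jointly surjective, so every $E_d \to E'_{kd}$ is a Morita equivalence.

Call a morphism $h \co d \to d'$ \emph{good} if $E_h(x,z) \to E'_{kh}(ux,uz)$ is invertible for all $x : E_d$ and $z : E_{d'}$.
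Identities are good, hence so are isomorphisms.
Suppose that $f \co d \to e$ and $g \co e \to d'$ are good, and consider the square
\[
\begin{tikzcd}
  \verts{x \da_f E_e \da_g z} \ar[r] \ar[d] & \verts{ux \da_{kf} E_e \da_{kg} uz} \ar[d] \\
  E_{gf}(x,z) \ar[r] & E'_{k(gf)}(ux,uz).
\end{tikzcd}
\]
The top map is invertible by goodness.
The vertical maps are invertible by the Conduch\'e condition and Lemma~\ref{lem:dense}(1).
So $gf$ is good.
The good morphisms thus form a wide subcategory of $D$.
It contains the images of $B$ and $C$, so it is all of $D$.
\end{proof}

\subsection{Completing the fibres}

A category $F$ is \emph{Cauchy complete} if every Morita equivalence out of $F$ is an equivalence.
A weakly cartesian square $q \to p$ is therefore cartesian whenever the fibres of $q$ are Cauchy complete.
We need a fibrewise version of the usual idempotent completion.

Let $\Ret$ be the pushout of $\Delta^2 \xleftarrow{02} \II \to 1$.
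It is freely generated by morphisms $s \co a \to b$ and $r \co b \to a$ with $rs \simeq \id$.
Let $\Idem \subseteq \Ret$ be the full subcategory spanned by $b$.
Its inclusion is a Morita equivalence.

\begin{construction}
Given $q \co E \to C$, let $S$ be the space of pairs of an object $c : C$ and a functor $\Idem \to E_c$.
Put
\[
  \widehat E = E \sqcup_{S \times \Idem} (S \times \Ret).
\]
Define $\widehat q \co \widehat E \to C$ by $q$ on $E$ and by the projection $S \to C$ on $S \times \Ret$.
The construction of $\widehat q$ and of the vertical square $q \to \widehat q$ is functorial in squares.
\end{construction}

\begin{lemma}\label{lem:complete}
The square $q \to \widehat q$ is weakly cartesian, and the fibres of $\widehat q$ are Cauchy complete.
\end{lemma}
\begin{proof}
The functor $E \to \widehat E$ is fully faithful by Lemma~\ref{lem:morita}.
Every object of $\widehat E$ comes from $E$ or from $S \times \Ret$, and so is a retract, within its fibre, of an object of $E$.
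This proves the first claim.

Let $\widehat E_c \to G$ be a Morita equivalence and let $y : G$.
Then $y$ is a retract of some $x : E_c$, say by $s \co y \to x$ and $r \co x \to y$.
The resulting functor $\Ret \to G$ restricts to a functor $\Idem \to E_c$, that is, to a point of $S$.
This point provides a retract $s' \co y' \to x$, $r' \co x \to y'$ in $\widehat E_c$ with $s'r' \simeq sr$.
The morphisms $r's$ and $rs'$ are mutually inverse, so $y$ lies in the image of $\widehat E_c$.
\end{proof}

\section{Gluing Conduch\'e fibrations}

The example of \cite[Remark~5.6]{SW} shows that the square $q \to q'$ of Lemma~\ref{lem:SW} need not be cartesian.
We begin by showing that it is always weakly cartesian.

\begin{proposition}\label{prop:localise}
In the situation of Lemma~\ref{lem:SW}, the functor $q'$ is a Conduch\'e fibration and the square $q \to q'$ is weakly cartesian.
\end{proposition}
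\begin{proof}
The square is fully faithful by Lemma~\ref{lem:SW}(1).
For $a,c : C$, call $f \co ia \to ic$ \emph{good} if $\mu_{E_c}(jx,f,g,z)$ is invertible for all $x : E_a$, all $z : E'$ and all $g \co ic \to q'z$.
Morphisms in the image of $i$ are good, by Lemma~\ref{lem:SW}(2) and the surjectivity of $j$.

Let $f = (iw)^{-1}$ with $w \co c \to a$ in $W$, and let $x : E_a$.
There is a lift $v \co x' \to x$ of $w$ in $V$.
Precomposition with the isomorphism $jv$ identifies $\mu_{E_c}(jx,f,g,z)$ with $\mu_{E_c}(jx',\id,g,z)$, which is invertible by \eqref{eq:unit}.
So $f$ is good.

Let $f_1 \co ia \to ib$ and $f_2 \co ib \to ic$ be good.
Apply Lemma~\ref{lem:assoc} to the morphisms $(f_1,f_2,g)$, with $F = E_b$ and $G = E_c$.
Its two hypotheses hold because $f_1$ and $f_2$ are good, and $\mu_{E_b}(jx,f_1,gf_2,z)$ is invertible because $f_1$ is good.
So $\mu_{E_c}(jx,f_2f_1,g,z)$ is invertible, and $f_2f_1$ is good.

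By Lemma~\ref{lem:SW}(3), every $f$ is good.
As $j$ is surjective, all the maps $\mu_{E_c}$ for $q'$ are invertible.
By Lemma~\ref{lem:dense}, the functor $E_c \to E'_{ic}$ is a Morita equivalence and the Conduch\'e condition holds at $ic$.
Since $i$ is surjective, it holds everywhere.
\end{proof}

\begin{theorem}\label{thm:glue}
Consider a diagram
\[
\begin{tikzcd}
  E_B \ar[d, "q_B"'] & E_A \ar[l, "u"'] \ar[r, "v"] \ar[d, "q_A"'] & E_C \ar[d, "q_C"] \\
  B & A \ar[l, "f"] \ar[r, "g"'] & C
\end{tikzcd}
\]
in which the vertical functors are Conduch\'e fibrations and both squares are weakly cartesian.
Then the functor on pushouts $q_D \co E_D \to D$ is a Conduch\'e fibration, and the coprojections $q_B \to q_D$ and $q_C \to q_D$ are weakly cartesian.
\end{theorem}
\begin{proof}
\emph{Step 1: both squares are cartesian.}
Let $N$ be the cocomma of $A \leftarrow A \sqcup A \xrightarrow{f \sqcup g} B \sqcup C$.
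It is freely generated by $A$, $B$, $C$ and natural transformations $a \to fa$ and $a \to ga$.
If $W$ is the collection of their components, then $N[W^{-1}] \simeq D$ by comparison of universal properties.
By Section~\ref{sec:cocomma}, the categories $A$, $B$, $C$ are full subcategories that cover $N$.
The only other morphisms go from $A$ to $B$ or $C$, and they are given by
\[
  N(a,b) \simeq B(fa,b), \qquad N(a,c) \simeq C(ga,c).
\]
Build $M$ from the top row in the same way, and let $r \co M \to N$ be the induced functor.
Its base changes to $A$, $B$, $C$ are $q_A$, $q_B$, $q_C$.

Let $N_B \subseteq N$ be the full subcategory spanned by $A$ and $B$, and let $M_B \subseteq M$ be its preimage.
Comparing mapping spaces shows that $N_B$ is the cocomma of $\id_A$ and $f$.
So there is a functor $N_B \to B$ that extends $f$ and $\id_B$ and sends each $a \to fa$ to an identity.
Similarly there is a functor $M_B \to E_B$, and we obtain a square
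\[
\begin{tikzcd}
  M_B \ar[r] \ar[d, "r"'] & E_B \ar[d, "q_B"] \\
  N_B \ar[r] & B.
\end{tikzcd}
\]
This square is cartesian.
Indeed, over objects and morphisms of $A$ the required conditions hold because $q_A \to q_B$ is cartesian.
Over $B$ they are trivial.
Over morphisms from $A$ to $B$ they follow from the equivalences $M(x,z) \simeq E_B(ux,z)$ and $N(a,b) \simeq B(fa,b)$.
The same holds with $C$ in place of $B$.

Every composable pair in $N$ lies in $N_B$ or in $N_C$, so $r$ is a Conduch\'e fibration.
The base change of $r$ along $a \to fa$ is a base change of $q_B$ along an identity, so it is trivial, and its cocartesian lifts are the morphisms $x \to ux$.
The same goes for $a \to ga$.
Thus $r$ inverts $W$, and the localisation of $M$ at the cocartesian lifts of $W$ is $E_D$.
By Proposition~\ref{prop:localise}, $q_D$ is a Conduch\'e fibration and $r \to q_D$ is weakly cartesian.
The coprojections are composites of this square with the cartesian squares $q_B \to r$ and $q_C \to r$.

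\emph{Step 2: the general case.}
Complete the fibres to get a span $\widehat q_B \leftarrow \widehat q_A \to \widehat q_C$.
By Lemma~\ref{lem:complete} and Lemma~\ref{lem:wc}(4), it consists of Conduch\'e fibrations.
Its two squares are weakly cartesian by Lemma~\ref{lem:wc}(1) and (3).
They are then cartesian, because the fibres of $\widehat q_A$ are Cauchy complete.
Let $q^+ \co E^+ \to D$ be the pushout of this span, to which Step~1 applies.

By Lemma~\ref{lem:morita}, the vertical square $\beta \co q_D \to q^+$ is fully faithful.
Its composite with $q_B \to q_D$ equals $q_B \to \widehat q_B \to q^+$, which is weakly cartesian.
So $q_B \to q_D$ is weakly cartesian by Lemma~\ref{lem:wc}(2), and likewise $q_C \to q_D$.
Every object of $D$ comes from $B$ or $C$, so these composites also show that $\beta$ is a Morita equivalence on every fibre.
By Lemma~\ref{lem:wc}(4), $q_D$ is a Conduch\'e fibration.
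\end{proof}

\section{Descent over flagged categories}\label{sec:flag}

\subsection{Flagged categories}

A \emph{flagged category} $\bC$ is a category $C$ together with a space $\ob(\bC)$ and a surjective functor $\ob(\bC) \to C$.
A flagged functor is a commutative square.
Flagging each category by its space of objects embeds categories fully faithfully into flagged categories.

Coproducts, pushouts and sequential colimits of flagged categories are formed componentwise.
The embedding does not preserve pushouts in general, although it preserves the ones defining $\Delta^n$.

We put $\mor(\bC) = \map(\II,\bC)$.
Its points are triples of $c,c' : \ob(\bC)$ and a morphism $c \to c'$ of $C$.
By \ref{A5}, $\mor$ commutes with sequential colimits.
It also detects equivalences.
Indeed, $\ob(\bC)$ is naturally a retract of $\mor(\bC)$.
So a flagged functor inverted by $\mor$ is invertible on flags, and its underlying functor is then surjective and fully faithful.

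\begin{lemma}\label{lem:generate}
Let $\bD = \bB \sqcup_{\bA} \bC$, and let $P \subseteq \mor(\bD)$ be closed under composition and contain the images of $\mor(\bB)$ and $\mor(\bC)$.
Then $P = \mor(\bD)$.
\end{lemma}
\begin{proof}
Fix $d : \ob(\bD)$.
Call an object $(b, \phi \co d \to b)$ of $(d \da D) \times_D B$ \emph{admissible} if $\phi$ lies in $P$ for some lift of $b$ to $\ob(\bB)$.
If $\phi$ is admissible and $\beta \co b \to b'$ is a morphism of $B$, then $\beta\phi$ lies in $P$ for every lift of $b'$, since $\beta$ becomes a morphism of $\bB$.
So admissibility does not depend on the lift, and the admissible objects span a left fibration over $B$.

We obtain a left fibration over $C$ in the same way.
The two agree over $A$, because every object of $A$ lifts to $\ob(\bA)$.
By \ref{A4}, they glue to a left fibration $L \to D$ with a map $L \to d \da D$ that is a monomorphism on each fibre.
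As $d$ comes from $\bB$ or $\bC$, the image of this map contains $\id_d$.
By the Yoneda lemma the map has a section, so it is invertible.
Every point of $\ob(\bD)$ comes from $\bB$ or $\bC$, so all morphisms of $\bD$ with source $d$ lie in $P$.
\end{proof}

\subsection{Conduch\'e fibrations over a flagged category}

\begin{definition}
A \emph{Conduch\'e fibration over $\bC$} is a Conduch\'e fibration $q \co E \to C$ together with dense full subcategories $F_c \subseteq E_c$ for $c : \ob(\bC)$, such that the functors $F_c \to E$ are jointly surjective.
We call the $F_c$ the \emph{distinguished subcategories}, and write $\cond(\bC)$ for the large space of such data.
\end{definition}

If $\bC$ is a category, then joint surjectivity forces $F_c = E_c$, since every isomorphism of $C$ is an identification in the flag.
So we recover the usual notion.
In particular $\cond(1) = \cat^\simeq$, and $\cond(\II)$ is the space of correspondences.

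Let $k \co \bC' \to \bC$ be a flagged functor.
The \emph{base change} $k^*q$ is the full subcategory $E'$ of $C' \times_C E$ spanned by the subcategories $F'_{c} = F_{kc}$ of its fibres, for $c : \ob(\bC')$.
We have $F_{kc} \subseteq E'_{c} \subseteq E_{kc}$.
So $k^*q \to q$ is weakly cartesian, and $k^*q$ is a Conduch\'e fibration over $\bC'$ by Lemma~\ref{lem:wc}(4).

Call a square $q' \to q$ over $k$ \emph{exact} if it is weakly cartesian and maps each $F'_{c}$ onto $F_{kc}$.
By \ref{A1}, an exact square is the same as an identification $q' \simeq k^*q$.
Exact squares compose, so $\cond$ is a presheaf on flagged categories.

A presheaf of possibly large spaces, on categories or on flagged categories, is \emph{local} if it sends pushouts to pullbacks and coproducts indexed by spaces to products.
It then also sends sequential colimits to limits, since a sequential colimit is a pushout of coproducts.

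\begin{theorem}\label{thm:descent}
The presheaf $\cond$ on flagged categories is local.
Over a pushout, the total category of a Conduch\'e fibration is the pushout of the total categories of its base changes.
\end{theorem}
\begin{proof}
For coproducts this follows from \ref{A2}, since every composable pair in a coproduct lies in one summand.

Let $\bD = \bB \sqcup_{\bA} \bC$.
A point of $\cond(\bB) \times_{\cond(\bA)} \cond(\bC)$ is a span of exact squares $q_B \leftarrow q_A \to q_C$.
Form its pushout $q_D$ as in Theorem~\ref{thm:glue}.
For $d$ in $\ob(\bB)$ or $\ob(\bC)$, let $F_d$ be the image of the given distinguished subcategory in the fibre of $q_D$.
The two prescriptions agree on $\ob(\bA)$ by exactness.
Since the full subcategories of a category form a set, they define $F_d$ for all $d$ in the pushout $\ob(\bD)$.

These subcategories are dense because the coprojections are weakly cartesian, and they are jointly surjective because $E_B$ and $E_C$ cover $E_D$.
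So $q_D$ is a Conduch\'e fibration over $\bD$, and the coprojections are exact.
The pushout cube therefore identifies the restriction of $q_D$ with the span we started from.

Conversely, let $q$ be a Conduch\'e fibration over $\bD$, and let $q_D$ be glued from its base changes.
The induced vertical square $q_D \to q$ is weakly cartesian by Lemma~\ref{lem:locality}.
It matches the distinguished subcategories at the points of $\ob(\bB)$ and $\ob(\bC)$, hence at all points.
So it is an identification, and gluing is inverse to restriction.
\end{proof}

\subsection{Multiplicative classes}

Let $M$ and $M'$ be correspondences, with an identification $M_1 \simeq M'_0$ of fibres.
By Theorem~\ref{thm:descent}, they extend uniquely to a Conduch\'e fibration over $\Delta^2$.
Its base change along the edge $02$ is the \emph{composite} $M' \circ M$.

For $q : \cond(\bC)$, base change defines the map of \emph{transition correspondences}
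\[
  \tau_q \co \mor(\bC) \longrightarrow \cond(\II).
\]
It sends the identity of $c$ to $F_c \times \II$.
It preserves composition, since a composable pair is a flagged functor $\Delta^2 \to \bC$.

A class $K \subseteq \cond(\II)$ is \emph{multiplicative} if it is closed under composition and contains $M_0 \times \II$ and $M_1 \times \II$ whenever it contains $M$.
We write $\cond_K(\bC) \subseteq \cond(\bC)$ for the space of \emph{$K$-fibrations}, those $q$ for which $\tau_q$ lands in $K$.
Note that $\cond_K(\II) = K$.

\begin{corollary}\label{cor:K-local}
For a multiplicative class $K$, the presheaf $\cond_K$ on flagged categories is local.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:descent}, it suffices to show that $q$ is a $K$-fibration as soon as its restrictions to the pieces of a coproduct or pushout are.
For a coproduct this is clear.
For a pushout, apply Lemma~\ref{lem:generate} to $P = \tau_q^{-1}(K)$.
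\end{proof}

\section{Representing a local presheaf}

\begin{lemma}\label{lem:rep}
The following hold both for presheaves on categories and for presheaves on flagged categories.
\begin{enumerate}
\item A map of local presheaves that is invertible at $\II$ is invertible everywhere.
\item A local presheaf $T$ with $T(\II)$ small is representable.
\end{enumerate}
\end{lemma}
\begin{proof}
In both settings, $\mor = \map(\II,-)$ detects equivalences and commutes with sequential colimits.

Let $T$ be local, with $K = T(\II)$ small.
We have $T(S \times \II) \simeq \map(S,K)$ for every space $S$.
We construct objects $X_n$ and elements $t_n : T(X_n)$, starting from the empty object $X_0$.
Let $\tau_n \co \mor(X_n) \to K$ be given by restricting $t_n$, and form the pushout
\[
\begin{tikzcd}
  \mor(X_n) \times \II \ar[r, "\tau_n \times \II"] \ar[d, "\mathsf{ev}"'] & K \times \II \ar[d] \\
  X_n \ar[r] & X_{n+1}.
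\end{tikzcd}
\]
The elements $t_n : T(X_n)$ and $\id_K : T(K \times \II)$ both restrict to $\tau_n$, so they glue to an element $t_{n+1}$.
The right-hand functor transposes to a map $\sigma_n \co K \to \mor(X_{n+1})$.
By construction, $\sigma_n\tau_n$ is the map induced by $X_n \to X_{n+1}$, and $\tau_{n+1}\sigma_n \simeq \id_K$.

Let $X$ be the colimit of the $X_n$.
The $t_n$ glue to an element $t : T(X)$, which gives $\tau \co \mor(X) \to K$.
The space $\mor(X)$ is the colimit of the interleaved sequence
\[
  \mor(X_0) \xrightarrow{\tau_0} K \xrightarrow{\sigma_0} \mor(X_1) \xrightarrow{\tau_1} K \xrightarrow{\sigma_1} \cdots.
\]
The maps between successive copies of $K$ are invertible, so the coprojection $\sigma \co K \to \mor(X)$ from the first copy is invertible.
As $\tau\sigma \simeq \tau_1\sigma_0 \simeq \id_K$, the map $\tau$ is invertible.

Apply this construction to $T = \map(-,C)$.
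The resulting functor $t \co X \to C$ is inverted by $\mor$, so it is an equivalence.
Thus every $C$ is built from $\II$ by coproducts, pushouts and a sequential colimit, which proves (1).
For general $T$, the map $\map(-,X) \to T$ given by $t$ is invertible at $\II$, so (2) follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $q \co E \to Y$ be a Conduch\'e fibration, and let $D = B \sqcup_A C$ be a pushout of categories over $Y$.
Consider the comparison functor from the pushout of the base changes of $E$ to $D \times_Y E$.
By Theorem~\ref{thm:glue} and Lemma~\ref{lem:locality}, it is a vertical weakly cartesian square, and so it is fully faithful.
It is surjective because every object of $D$ comes from $B$ or $C$.
So $q^*$ preserves pushouts.

Conversely, suppose that $q^*$ preserves pushouts.
Then every base change of $q$ to $\Delta^2$ is the pushout of two correspondences along a common fibre.
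This is a Conduch\'e fibration by Theorem~\ref{thm:glue}, so $q$ is one too.

Still assuming that $q^*$ preserves pushouts, let $Z \to E$ be any functor.
For a category $X$, let $T(X)$ be the space of pairs of a functor $X \to Y$ and a functor $X \times_Y E \to Z$ over $E$.
By our assumption and \ref{A2}, the presheaf $T$ is local.
By Lemma~\ref{lem:rep} it is represented by a category $\Pi$, which comes with a functor to $Y$.
Taking fibres over a point of $\map(X,Y)$ gives natural equivalences
\[
  \map_{/Y}(X,\Pi) \simeq \map_{/E}(X \times_Y E, Z).
\]
So $q^*$ has a right adjoint.
Finally, a functor that has a right adjoint preserves pushouts.
\end{proof}

\section{Straightening of Conduch\'e fibrations}

Recall that $p : \cond(\bB)$ is \emph{univalent} if $\tau_p$ is a monomorphism, and that it \emph{classifies} the correspondences in the image of $\tau_p$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
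Let $K$ be small and multiplicative.
By Corollary~\ref{cor:K-local} and Lemma~\ref{lem:rep}(2), the presheaf $\cond_K$ is represented by some $\bB$, with universal element $p$.
Evaluating at $\II$ shows that $\tau_p$ is an equivalence onto $K$.

Now let $q$ be any Conduch\'e fibration.
The spaces $\cond(1)$ and $\cond(\II)$ are locally small, so the image $K_0$ of $\tau_q$ is small.
Let $K_{n+1}$ be the union of $K_n$ and the image under composition of the small space $K_n \times_{\cat^\simeq} K_n$ of composable pairs.
Then each $K_n$ is small, and so is their union $K$.
The class $K_0$ contains the identities of the fibres of its members, and composition creates no new fibres.
So $K$ is multiplicative.
As $q$ is a $K$-fibration, it is a base change of the corresponding $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $K$ be the image of $\tau_p$.
We first check that $K$ is multiplicative.
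It contains the required identities because $\tau_p$ preserves identities.
The map $\ob(\bB) \to \cat^\simeq$ sending $b$ to $F_b$ is a retract of $\tau_p$, so it is a monomorphism.
An identification of the target of $\tau_p(f)$ with the source of $\tau_p(g)$ therefore comes from an identification of the target of $f$ with the source of $g$.
The composite of the two correspondences is then $\tau_p(gf)$.

Base change of $p$ now defines a map $\map(-,\bB) \to \cond_K$ of local presheaves, by Corollary~\ref{cor:K-local}.
It is invertible at $\II$ by univalence, and hence everywhere by Lemma~\ref{lem:rep}(1).
\end{proof}

A \emph{morphism} of Conduch\'e fibrations over $\bC$ is a functor over $C$ that sends distinguished subcategories into distinguished subcategories.
When $\bC$ is a category, this is just a functor over $C$.

\begin{proposition}\label{prop:functors}
Let $p$ be a Conduch\'e fibration over $\bB$.
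There is a flagged functor $\mathbf H \to \bB \times \bB$ such that, naturally in $k,l \co \bC \to \bB$, lifts of $(k,l)$ to $\mathbf H$ correspond to morphisms $k^*p \to l^*p$.
\end{proposition}
\begin{proof}
Let $T(\bC)$ be the small space of triples $(k,l,u)$ with $u \co k^*p \to l^*p$ a morphism.
By Lemma~\ref{lem:rep}, it suffices to show that $T$ is local.
For coproducts this is \ref{A2}.
Over a pushout, the total category of $k^*p$ is the pushout of its restrictions, by Theorem~\ref{thm:descent}.
So $u$ amounts to a compatible family of functors from these restrictions to $l^*p$, over the base and preserving distinguished subcategories.
Each of them factors uniquely through the corresponding base change of $l^*p$.
\end{proof}

\section{Local classes of functors}

\begin{definition}\label{def:local-class}
A class $\cF$ of functors between categories is \emph{local} if it is stable under base change and under coproducts indexed by spaces, and satisfies the following.
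\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} A member of $\cF$ whose codomain is a pushout is the pushout of its base changes.
\item\label{L2} The pushout of a span of cartesian squares between members of $\cF$ is a member of $\cF$, and its coprojections are cartesian.
\end{enumerate}
\end{definition}

The members of a local class over a varying base form a local presheaf on categories.

Let $K$ be multiplicative.
A member $M$ is \emph{invertible in $K$} if there are $M',M''$ in $K$, and identifications of fibres, such that $M' \circ M$ and $M \circ M''$ are trivial.
We call $K$ \emph{complete} if every such $M$ is trivial.

\begin{lemma}\label{lem:local-complete}
Let $\cF$ be a local class and let $K$ be the class of its members over $\II$.
Then $K$ is multiplicative and complete, and every member of $\cF$ is a $K$-fibration.
\end{lemma}
\begin{proof}
By \ref{L1} and Theorem~\ref{thm:D}, all members are Conduch\'e fibrations.
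Stability under base change shows that their transition correspondences lie in $K$, and that $K$ contains the required identities.
By \ref{L2} for $\Delta^2$, it is closed under composition.

Let $M$ be invertible in $K$.
By \ref{L2}, the correspondences $M'',M,M'$ glue to a member of $\cF$ over $\Delta^3$, which is trivial over the edges $02$ and $13$.
Let $J$ be the pushout of $\Delta^3 \leftarrow \II \sqcup \II \to 1 \sqcup 1$ that collapses these edges.
By \ref{L2} again, our fibration is the base change of a functor to $J$.
The edge $12$ has a left and a right inverse in $J$, so the functor $\II \to J$ that it defines factors through $1$.
Hence $M$ is trivial.
\end{proof}

\begin{theorem}\label{thm:complete}
For a multiplicative class $K$, the following are equivalent.
\begin{enumerate}
\item $K$ is complete.
\item Every $K$-fibration over a flagged category has $F_c = E_c$ for all $c$.
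\item The $K$-fibrations over categories form a local class.
\end{enumerate}
If $K$ is small, they are also equivalent to the following.
\begin{enumerate}[resume]
\item Some univalent Conduch\'e fibration over a category classifies exactly $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2).
Let $q$ be a $K$-fibration over $\bC$, let $c : \ob(\bC)$ and let $x : E_c$.
There are $c' : \ob(\bC)$, an object $y : F_{c'}$, and an isomorphism $\phi \co y \to x$ in $E$.
Its image $h \co c' \to c$ is an invertible morphism of $\bC$.
So $\tau_q(h)$ is invertible in $K$, and hence trivial.
This gives $x' : F_c$ and a morphism $\psi \co y \to x'$ over $h$ such that $\psi^* \co E_c(x',z) \to E_h(y,z)$ is invertible for $z : F_c$.
By density it is invertible for all $z : E_c$.
The isomorphism $\phi$ has the same property, so $x \simeq x'$ in $E_c$.

(2) $\Rightarrow$ (3).
Stability under base change and coproducts is clear, and \ref{L1} holds by Theorem~\ref{thm:D}.
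Consider a span of cartesian squares between $K$-fibrations.
By Theorem~\ref{thm:descent} and Corollary~\ref{cor:K-local}, its pushout underlies a $K$-fibration over the flagged pushout $\bD$ of the bases.
Its distinguished subcategories are the images of the given fibres.
By (2), these are the whole fibres, so the coprojections are cartesian.
Every morphism of $D$ lifts to $\bD$, so the pushout is also a $K$-fibration over $D$.

(3) $\Rightarrow$ (1) is Lemma~\ref{lem:local-complete}.

(3) $\Rightarrow$ (4) is Lemma~\ref{lem:rep}(2), for presheaves on categories.

(4) $\Rightarrow$ (2).
By Theorem~\ref{thm:B}, every $K$-fibration is a base change of the given one.
The distinguished subcategories of the latter are its whole fibres, and base change preserves this property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Given Theorem~\ref{thm:complete}, it remains to show that a local class $\cF$ contains all $K$-fibrations, for $K$ as in Lemma~\ref{lem:local-complete}.
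By that lemma and Theorem~\ref{thm:complete}, the inclusion of $\cF$ into the $K$-fibrations is a map of local presheaves on categories.
It is invertible at $\II$, so Lemma~\ref{lem:rep}(1) applies.
\end{proof}

We can now say exactly when a Conduch\'e fibration descends along a localisation.

\begin{corollary}
Let $i \co C \to C[W^{-1}]$ be a localisation.
Then $i^* \co \cond(C[W^{-1}]) \to \cond(C)$ is a monomorphism.
A Conduch\'e fibration $q \co E \to C$ lies in its image if and only if $q$ inverts $W$ and each functor $E_c \to E[V^{-1}]_{ic}$ is surjective, with $V$ as in Lemma~\ref{lem:SW}.
The last condition is automatic if $q$ is a $K$-fibration for some complete $K$.
\end{corollary}
\begin{proof}
A functor $A \times \II \to A' \times \II$ over $\II$ is a natural transformation of functors $A \to A'$.
If the functor is an equivalence, then it preserves cocartesian morphisms, so the transformation is invertible.
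It follows that $\cond(1) \to \cond(\II)$ is a monomorphism, with image the trivial correspondences.

Regard $W$ as a space, and let $\bD$ be the flagged pushout of $C \leftarrow W \times \II \to W$.
Its underlying category is $D = C[W^{-1}]$.
By Theorem~\ref{thm:descent}, $\cond(\bD)$ is the subspace of $\cond(C)$ of fibrations that invert $W$.
The fibration over $\bD$ corresponding to $q$ has total category $E[V^{-1}]$, and its distinguished subcategories are the images of the $E_c$.
Finally, $\cond(D)$ is the subspace of $\cond(\bD)$ on which the distinguished subcategories are the whole fibres.
The last claim follows from Corollary~\ref{cor:K-local} and Theorem~\ref{thm:complete}.
\end{proof}

\begin{example}\label{ex:cocart}
Cocartesian fibrations are Conduch\'e fibrations \cite[Lemma~2.3]{SW}.
By Lemma~\ref{lem:local-cocart}, they are exactly the Conduch\'e fibrations with cocartesian transition correspondences.
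By \cite[Lemma~6.1]{SW}, a cocartesian fibration over $C \times \II$ is the same as a cocartesian functor between two cocartesian fibrations over $C$.
For $C = 1$, this identifies cocartesian correspondences with functors.
Composition corresponds to composition, and trivial correspondences to equivalences.

Given a small family of categories, the cocartesian correspondences between its members therefore form a small complete class $K$.
By Theorem~\ref{thm:complete}, there is a universal $K$-fibration $p \co E \to B$ over a category.
The equivalence $\mor(B) \simeq K$ says that $B(x,y) \simeq \map(E_x,E_y)$.
So $p$ is directed univalent, which is \cite[Theorem~7.7]{SW}.
Conversely, a directed univalent cocartesian fibration is univalent in our sense.
Theorem~\ref{thm:B}, applied to $C$ and to $C \times \II$, then gives the two assertions of \cite[Theorem~8.1]{SW}.
\end{example}

\begin{example}\label{ex:prof}
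The correspondences with Cauchy complete fibres form a multiplicative class.
It satisfies condition (2) of Theorem~\ref{thm:complete} by the definition of Cauchy completeness.
So Conduch\'e fibrations with Cauchy complete fibres form a local class, and every small multiplicative class of such correspondences forms the morphisms of a category.
Completeness of this class is the first part of a problem posed in the introduction of \cite{ayala20}.

Groupoids are Cauchy complete, since an invertible idempotent is an identity.
By \ref{A2}, a correspondence between spaces $S$ and $S'$ is described by a space over $S \times S'$, so this case gives categories of spans.
The class of all correspondences is not complete, as \cite[Remark~5.6]{SW} shows.
\end{example}

\begin{remark}
Flags do not allow one to go beyond Conduch\'e fibrations.
Suppose that a class of functors is stable under base change, contains the Conduch\'e fibrations, and is classified by a possibly large flagged category.
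A member over $\Delta^2$ is then determined by its restrictions to the edges $01$ and $12$, with their common fibre.
By Theorem~\ref{thm:descent} these restrictions also extend to a Conduch\'e fibration, so every member is a Conduch\'e fibration.

To straighten arbitrary functors one must therefore leave this framework, as Blom and Heine do by using lax functors~\cite{blom24,heine24}.
We do not give a synthetic version of their theorem.
Nor do we verify the assumptions of \cite{SW} in any new model.
Our arguments use neither choice nor excluded middle, so categories internal to an $\infty$-topos are a natural candidate; see \cite{martini22,cavallo26} for left and cocartesian fibrations there.
\end{remark}

\end{document}
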